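# Generic identification of direct effects in failure time settings with competing events and unmeasured common causes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The direct effect of a treatment on an event of interest, not mediated by a competing event, is usually identified by assuming that the two events share no unmeasured cause. Known alternatives require proxies or instruments with exclusion restrictions, or a structured model for the hazards. We show that in continuous time a different route exists. Suppose that one measured covariate can switch on and off, and that an episode of vanishing length has vanishing consequences. The covariate may otherwise affect every future variable. We prove that the observed data then determine the joint law of the outcomes and a latent process, the product of the individual's rates of switching on and off. We further prove that this single process generically reveals an unmeasured state of any finite dimension, whether that state is constant, jumps or diffuses, and whether or not it responds to treatment and covariates. Direct and per-protocol effects are therefore generically identified even though unmeasured variables affect everything except treatment assignment. With a run-in period and a time-fixed state, so are separable effects and the distribution of individual hazard ratios. We give a consistent estimator based on finely spaced visits, and show that without further restrictions the rate of convergence can be logarithmic.

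## 1 Introduction

A man with prostate cancer who dies of a myocardial infarction can no longer die of his cancer. A treatment that causes infarctions may therefore lower prostate cancer mortality without acting on the tumour. Young et al. (2020) made this distinction precise by separating total from direct effects. They showed that a direct effect is identified when the competing event is exchangeable given the measured past, and that this condition fails when an unmeasured variable affects both events. Unmeasured variables also deprive hazard ratios of a causal meaning (Hernán, 2010). General frailty is such a variable, and randomization does not remove it. The difficulty goes back to Tsiatis (1975) and Peterson (1976).

Separable effects (Stensrud et al., 2021, 2022) avoid the need to imagine eliminating death, but their identification again excludes unmeasured common causes. Results that allow such causes impose other structure. Heckman and Honoré (1989) and Abbring and van den Berg (2003) use continuous regressors in proportional hazards or index models with time-fixed heterogeneity. Park et al. (2024) identify conditional separable effects under a time-fixed common cause, using two proxies that satisfy exclusion and completeness conditions. Ying (2022) allows a time-varying common cause, using two proxy processes, completeness and the existence of bridge processes. Recent work uses excluded covariates (Shih et al., 2026), substitution variables (Zhao et al., 2026) or independent causal mechanisms (Piccininni and Stensrud, 2026).

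Here we identify direct effects from an ordinary time-varying covariate that may affect both events, itself and the unmeasured state. The idea is to compare people whose histories differ only by one very short episode, such as a brief spell of a symptom. The episode is too short to have done anything. Any later difference in hazards must therefore reflect who tends to have such episodes. Histories with two, three or more short episodes give higher moments of this tendency, and together they give its whole distribution. We then show that this tendency generically reveals the unmeasured state. We know of no earlier identification result that allows a latent process of arbitrary dimension, with feedback in both directions, using a single binary covariate.

Several ingredients have precedents. Repeated spells have long been used to separate heterogeneity from state dependence (Heckman and Borjas, 1980; Honoré, 1993). Mixtures of Markov chains are identified from infinitely long recurrent paths (Diaconis and Freedman, 1980), and latent Markov models from short panels under rank or injectivity conditions (Kasahara and Shimotsu, 2009; Hu and Shum, 2012). Wang and Blei (2019) proposed learning a confounder from many of its effects; see D'Amour (2019) for the limits of that proposal. When the covariate affects nothing, our first theorem is close to the classical fact that a Cox process determines the law of its intensity (Kallenberg, 2017). Our genericity argument follows the pattern of Takens (1981) and Sauer et al. (1991). The use of quadratic variation as an additional observation appears in Joannides and LeGland (1997).

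Section 2 describes the data, and Section 3 defines the estimands. Section 4 gives the identification results, and Section 5 shows that their key assumption holds generically. Section 6 considers estimation. Section 7 gives an example, which also shows that neither of our two assumptions can be dropped. Section 8 is a discussion. Proofs are in the appendices.

## 2 Observed data structure

Individuals are independent and identically distributed. Each is randomly assigned to $A=0$ or $A=1$ and followed on $[0,\tau]$. Follow-up stops at the first of three terminal events: the event of interest $Y$, the competing event $D$, or loss to follow-up $C$. Let $T$ be the time and $J$ the type of this event, with $(T,J)=(\tau,\emptyset)$ if none occurs.

Until $T$ we record a covariate process $L_t$ with values in a finite set $\mathcal X$. Its components may include symptoms, past diagnoses and the treatment currently taken. Write $\overline L_t$ for its path on $[0,t)$. The data are $A$ and $O=(T,J,\overline L_T)$. Recording them only on a grid gives the discrete-time structure of Young et al. (2020).

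A path $l$ on $[0,t)$ consists of states $x_0,\ldots,x_k$ and jump times $0<t_1<\cdots<t_k<t$. Let $\Lambda_t$ be the finite measure on paths that is counting measure on $(k,x_0,\ldots,x_k)$ and Lebesgue measure on the jump times. "Almost every $(t,l)$" refers to $dt\,\Lambda_t(dl)$.

## 3 Counterfactual estimands

### 3.1 The causal model

Let $\omega$ collect everything unmeasured. It is a random element of a standard Borel space, it is independent of $A$, and it determines $L_0$. A latent process that responds to treatment and covariates is represented by including its driving noise in $\omega$.

Given $\omega$ and $A=a$, consider an individual at risk at time $t$ with past path $l$ and current state $x$. This individual has an event of type $e$ with intensity

$$\alpha^a_e(t,l,x),\qquad e\in\mathcal X\cup\{Y,D,C\}.$$

An event of type $y\in\mathcal X$ is a jump of $L$ to $y$, and $\alpha^a_x(t,l,x)=0$. The intensities are bounded, jointly measurable functions of $(t,l,x,\omega)$. We suppress $\omega$, so they are random variables. We write $\alpha^a_e(t,l)$ when $x=l(t-)$, restrict $l$ to $[0,t)$ where needed, and drop $a$ when working within one arm. No arrow is missing from the corresponding causal diagram, except arrows into $A$.

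Put

$$G_t(l)=I(L_0=x_0)\prod_{i=1}^k\alpha_{x_i}(t_i,l)\,\exp\Big\{-\int_0^t\sum_e\alpha_e(s,l)\,ds\Big\}.\tag{1}$$

Given $\omega$, the density of $O$ is $w(o)=G_t(l)\alpha_e(t,l)$ at $o=(t,e,l)$, and $w(o)=G_\tau(l)$ at $o=(\tau,\emptyset,l)$ (Andersen et al., 1993, Section II.7). The observed density is $p(o)=\mathrm E\,w(o)$.

### 3.2 Direct effects

Let $\mathcal V\subset\mathcal X\cup\{D,C\}$ be the set of censoring events. Eliminating them means setting their intensities to zero while leaving the other intensities and the law of $\omega$ unchanged. Let $\psi^a_{\mathcal V}(t)$ be the resulting risk of $Y$ by time $t$ in arm $a$.

The contrast $\psi^1_{\mathcal V}(t)-\psi^0_{\mathcal V}(t)$ is the direct effect of Young et al. (2020) when $\mathcal V=\{D,C\}$, and their total effect when $\mathcal V=\{C\}$. Adding to $\mathcal V$ the states in which a patient is off the assigned treatment gives per-protocol versions of both.

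### 3.3 Separable effects and individual hazards

Suppose that treatment has two components, set to $a_Y$ and $a_D$. The first governs $\alpha_Y$, the second governs $\alpha_D$, and each covariate transition is governed by a specified one of the two. The *separable risk* is the risk of $Y$ when each intensity is taken from the arm indicated by its component and $C$ is eliminated. Separable effects are contrasts of these risks.

We also consider the joint distribution of $\{\alpha_Y^0(t,\overline L_t),\alpha_Y^1(t,\overline L_t)\}$ among those at risk at time $t$ in one arm. Unlike an ordinary hazard ratio, it compares the two treatments in the same individuals, at the same covariate history.

We call an estimand identified under given assumptions if any two models that satisfy them and have the same law of $(A,O)$ give it the same value.

## 4 Identification under unmeasured common causes

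### 4.1 Short episodes and the loop rate

**Assumption 1 (Continuity).** There is a finite set of times $E$ such that, for all $a$, $e$ and $x$,

$$\alpha^a_e(t_n,l_n,x)\to\alpha^a_e(t,l,x)\quad\text{in probability}$$

whenever $t_n\to t\notin E$ and the Lebesgue measure of $\{s<\min(t_n,t):l_n(s)\ne l(s)\}$ tends to zero.

Thus the intensities may depend in any way on the current state. They may also depend continuously on the time spent in each state, or on weighted averages of the past. The assumption holds in Markov multistate models with arbitrary frailty and time-continuous rates, and in the usual cumulative exposure models. It excludes a lasting effect of an episode that does not shrink with the episode's length, unless that effect is recorded in the current state.

For a path $l$ with $x=l(s-)$, define the *loop rate*

$$Z^y_s(l)=\alpha_y(s,l,x)\,\alpha_x(s,l,y),\qquad y\in\mathcal X.\tag{2}$$

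This is the rate of leaving $x$ for $y$, multiplied by the rate of returning at once. It depends on $\omega$ and is not observed. Let $\overline Z_t(l)$ be its path on $[0,t)$, extended by zero and viewed as an element of $\mathsf H=L^2([0,\tau];\mathbb R^{\mathcal X})$. Write $\overline Z_t=\overline Z_t(\overline L_t)$.

Call $o=(t,e,l)$ *regular* if its event times avoid $E$. Choose distinct times $s_1,\ldots,s_m\in(0,t)$ that avoid $E$ and the jumps of $l$, and states $y_j\neq l(s_j)$. Let $o^\varepsilon$ be $o$ with the covariate changed to $y_j$ on $[s_j,s_j+\varepsilon)$ for each $j$.

**Theorem 1.** *Under Assumption 1, for every regular $o$,*

$$\lim_{\varepsilon\downarrow0}p(o^\varepsilon)=\mathrm E\Big[w(o)\prod_{j=1}^mZ^{y_j}_{s_j}(l)\Big].\tag{3}$$

*Within each arm, the law of $O$ determines the joint law of $(O,\overline Z_T)$.*

For purposes of identification, the loop rate may therefore be treated as a measured covariate. Any formula, bound or sensitivity analysis that would be valid if it had been recorded can be applied.

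The case $m=1$ shows the mechanism. Among those at risk with a given history, the observed hazard of $D$ is the mean of $\alpha_D$. After one short episode at time $s$, it becomes $\mathrm E[\alpha_DZ^y_s]/\mathrm E[Z^y_s]$, with means taken in the same group. A difference between the two reveals an unmeasured cause of the competing event.

### 4.2 Direct effects

**Assumption 2 (Capture).** In each arm, for each $e\in\mathcal V$ and almost every $(t,l)$, the intensity $\alpha_e(t,l)$ is almost surely a measurable function of $\overline Z_t(l)$.

The function is unknown and may vary with $(a,t,l)$. The assumption says that individuals with the same measured history and the same past loop rates have the same censoring intensities. It holds trivially if no unmeasured variable affects censoring. It places no restriction on $\alpha_Y$. Section 5 shows that it holds generically.

Within an arm, define measures $M$ and $N_e$ by

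$$\int f\,dM=\mathrm E\int_0^Tf(s,\overline L_s,\overline Z_s)\,ds,\qquad \int f\,dN_e=\mathrm E\sum_{s:\ e\text{ occurs at }s}f(s,\overline L_s,\overline Z_s).$$

Both are determined by the observed law, by Theorem 1. So is the hazard $h_e=dN_e/dM$.

**Theorem 2.** *Under Assumptions 1 and 2, $\psi^a_{\mathcal V}(t)$ is identified and equals*

$$\mathrm E\Big[I(T\le t,\ J=Y,\ \text{no event in }\mathcal V\text{ occurs by }T)\,\exp\Big\{\int_0^T\sum_{e\in\mathcal V}h_e(s,\overline L_s,\overline Z_s)\,ds\Big\}\ \Big|\ A=a\Big].\tag{4}$$

Expression (4) is the inverse probability weighted formula (Robins and Rotnitzky, 1992; Røysland, 2011) with the loop rate added to the covariates. When the censoring intensities do not depend on $\omega$, it reduces to the usual formula.

### 4.3 Separable effects and individual hazards

These estimands combine intensities from both arms, so the latent types in one arm must be matched to those in the other. Let $\overline Z^*_t$ retain only the loop rates at a known set of times and transitions, setting the others to zero.

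**Theorem 3.** *Suppose that Assumption 1 and the following conditions hold.*

1. *Each covariate transition has an intensity that is either identically zero in both arms or strictly positive in both.*
2. *The retained loop rates are the same functions of $(t,l,\omega)$ in both arms.*
3. *Assumption 2 holds for every event type, with $\overline Z^*_t$ in place of $\overline Z_t$.*

*Then every separable risk is identified. So is the joint distribution of $\{\alpha_Y^0(t,\overline L_t),\alpha_Y^1(t,\overline L_t)\}$ among those at risk in either arm, for almost every $t$.*

Condition 2 holds by design if follow-up begins with a run-in period $[0,t_0]$, before assignment takes effect, and we retain the loop rates in that period. It also holds if we retain the loop rate of a covariate component whose switching rates are unaffected by treatment.

## 5 The loop rate generically captures the unmeasured state

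One might expect that a single binary covariate could reveal at most one unmeasured dimension. This is not so. Consider any model of the form

$$\alpha^a_e(t,l,x)=g^a_e\big(t,l,x,U^{a,l}_t\big),$$

where the latent state $U_t^{a,l}$ takes values in a bounded open set $\mathcal U\subset\mathbb R^d$. The state is a jointly measurable function of $t$, $\omega$ and the path $l$ on $[0,t)$. Boundedness can be arranged by a change of coordinates. We impose three conditions in each arm.

1. **Regularity.** The $g_e$ are bounded and Borel. They are continuous in the sense of Assumption 1, jointly with $u$. The state $U^l_t$ is continuous in probability in the same sense.
2. **A reversible component.** $L$ has a binary component. Write $x'$ for $x$ with this component flipped. The flip rates $g_{x'}(t,l,x,u)$ are positive, and they are $C^\infty$ in $(t,u)$ on time intervals that avoid $E$ and the jumps of $l$.
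3. **Latent dynamics.** One of the following holds for all $l$:
   - (a) $U^l$ is a left-continuous step function of time, possibly constant;
   - (b) $U^l$ is a continuous semimartingale with $d\langle U^l\rangle_t=\Sigma(t,U^l_t)\,dt$, where $\Sigma$ is smooth and positive definite.

The jump mechanism in (a) and the drift in (b) may depend on treatment, on the covariate history and on the latent past. No Markov property is required.

Let $\eta_\theta(t,u)$ be the polynomial of degree at most $4d+1$ with coefficient vector $\theta$. *Model $\theta$* is obtained by multiplying the flip rates by $\exp\eta_\theta(t,U_t)$ and changing nothing else. Every such model satisfies Assumption 1.

**Theorem 4.** *Start from any model satisfying conditions 1–3. For Lebesgue-almost every $\theta$, model $\theta$ has the following property in each arm. For almost every $(t,l)$, the state $U^l_t$ is almost surely a measurable function of the loop rate of the binary component on $[0,t)$.*

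**Corollary.** *For almost every $\theta$, model $\theta$ satisfies Assumptions 1 and 2 for every $\mathcal V$, so its direct, total and per-protocol effects are given by (4). Suppose in addition that condition 1 of Theorem 3 holds, together with either of the following:*

- *the latent state is time-fixed and there is a run-in period of any positive length;*
- *treatment affects neither the latent state nor the flip rates.*

*Then, for almost every $\theta$, all the conditions of Theorem 3 hold.*

The analyst does not need to know $d$, the latent dynamics or the functions $g_e$. Formula (4) uses none of them.

Genericity here has the same status as it does for faithfulness (Meek, 1995). Two models that satisfy Assumption 1 and agree on the observed law can disagree on the direct effect only if one of them is exceptional. A common cause with no influence at all on the covariate dynamics is such an exception. As with faithfulness (Robins et al., 2003), models close to the exceptional set are hard to learn.

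## 6 Estimation of direct effects

Fix an arm, a set $\mathcal V$ and a time $t$, and write $\psi$ for the risk. Let $O_j$ record, at the times $k\tau2^{-j}$, which terminal event has occurred, or the value of $L$ if none has. For a model $\mathfrak m$, let $P_{\mathfrak m,j}$ be the law of $O_j$. Let $\hat P_j$ be its empirical law from $n$ individuals.

Let $\mathcal C$ be a compact metric space of models satisfying Assumptions 1 and 2. Suppose that $\psi$ and the law of $O$, in total variation, are continuous on $\mathcal C$. Let $\hat{\mathfrak m}$ be a measurable minimizer over $\mathcal C$ of

$$\sum_{j=1}^{j_n}2^{-j}\,\|\hat P_j-P_{\mathfrak m,j}\|_1,\tag{5}$$

where $j_n$ indexes the finest grid available.

**Theorem 5.** *(a) For every $\varepsilon>0$ there is a grid $j$ such that any two models in $\mathcal C$ with the same law of $O_j$ have risks within $\varepsilon$ of each other. (b) If $j_n\to\infty$, then $\psi(\hat{\mathfrak m})$ converges in probability to the true risk, uniformly over $\mathcal C$.*

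Part (a) connects our results with discrete time. Whatever ambiguity remains at a fixed visit spacing disappears as the spacing shrinks.

The class $\mathcal C$ can be nonparametric. For example, let $U$ be time-fixed in a compact set, with an arbitrary joint law of $(L_0,U)$. Let the $g_e$ range over a uniformly compact set of continuous functions, for each of which $u\mapsto\overline Z_s(l)$ is injective for all $s>0$ and all $l$. Appendix C verifies the conditions for this class.

Identification does not imply a fast rate. Let $\mathcal C_0$ be the following instance of the preceding class. Take $\tau=1$, $U\in[0,1]$ and no loss to follow-up. A binary $L$ starts at $0$ and flips at rate $1+U$. The hazards $\alpha_Y$ and $\alpha_D$ are functions of $(t,U)$ with values in $[0,2]$, and are 1-Lipschitz in each argument.

**Theorem 6.** *There is $c>0$ such that the following holds for all large $n$. Every estimator of $\psi_{\{D\}}(1)$ based on $n$ copies of $O$ has error at least $c(\log\log n/\log n)^2$ with probability at least $1/4$, under some model in $\mathcal C_0$.*

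## 7 Example: a treatment with no direct effect

Consider a hypothetical five-year trial with no loss to follow-up. Half of the patients are frail ($U=1$) and half are not ($U=0$). The hazard of cancer death is $0.4U$ in both arms. The hazard of cardiovascular death is $0.4U$ under treatment and zero under placebo. A symptom $L$ starts at $0$ and flips at rate $1+\delta U$.

The risk under elimination of cardiovascular death is $(1-e^{-2})/2=0.432$ in both arms, so the direct effect is zero. The Kaplan–Meier estimator converges to $0.432$ under placebo. Under treatment it converges to

$$1-\{(1+e^{-4})/2\}^{1/2}=0.286,$$

which suggests a large direct benefit.

Now take $\delta=1$, so that the loop rate is $1$ or $4$. Consider treated patients who are symptom-free up to time $t$ apart from $m$ short episodes. By (3), the limiting densities of being at risk at $t$ and of cardiovascular death at $t$ are

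$$b_m=\tfrac12\big(e^{-t}+4^me^{-2.8t}\big),\qquad d_m=0.2\cdot4^me^{-2.8t}.$$

The $b_m$ are the moments of a measure with atoms at $1$ and $4$. The $d_m$ then show that the competing hazard is $0$ at the first atom and $0.4$ at the second. These limits would be the same if the symptom changed both hazards while it was present. Formula (4) gives

$$\tfrac12\int_0^50.4\,e^{-0.8t}e^{0.4t}\,dt=0.432,$$

which is the correct risk. The same value is recovered for every $\delta>0$.

This example also shows that both assumptions are needed. For each $\delta$, form a second model that has no unmeasured variable and has intensities $\mathrm E[G_t(l)\alpha_e(t,l)]/\mathrm E[G_t(l)]$. It has the same observed law, and it satisfies Assumption 2 trivially.

- At $\delta=0$, both models satisfy Assumption 1, and their risks under treatment are $0.432$ and $0.286$. So Assumption 2 cannot be dropped.
- As $\delta\downarrow0$, the risk in the second model tends to $0.286$ by dominated convergence. For small $\delta>0$, both models therefore satisfy Assumption 2 and have different risks. So Assumption 1 cannot be dropped.

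## 8 Discussion

In a discrete-time diagram with every arrow present, an unmeasured common cause of the two events rules out identification of the direct effect. We have shown that in continuous time, with one reversible covariate and a continuity condition, identification is instead the generic case. The same argument handles informative loss to follow-up and confounded nonadherence. It also identifies separable effects, which do not require the elimination of death, and hazard contrasts that are free of the selection built into the ordinary hazard ratio.

The assumptions have substantive content. Assumption 1 makes a short episode act like a negative control exposure. This is credible for transient states, such as a brief fever, and not for events that leave permanent damage. The argument also requires that arbitrarily short episodes can occur and be recorded. Assumption 2 is generic, but genericity does not establish it in a particular study.

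Our results concern mainly identification. Theorem 6 shows that precise estimation will need further restrictions, such as a small number of latent classes or smoother dependence of the hazards on the loop rate. We have not obtained an upper bound matching Theorem 6, nor efficient estimators under such restrictions.

## Appendix A. Identification proofs

When comparing two models, we take $E$ to be the union of their exceptional sets.

**Lemma 1.** *Suppose Assumption 1 holds. Let $t_n\to t$, and let $l_n$ and $l$ be paths on $[0,t_n)$ and $[0,t)$. Suppose that, for all but finitely many $s<t$, we have $l_n(s-)=l(s-)$ for all large $n$. Then, for each $e$,*

$$\int_0^{t_n}\alpha_e(s,l_n)\,ds\to\int_0^t\alpha_e(s,l)\,ds\quad\text{in mean}.$$

*Proof.* By bounded convergence, the set on which $l_n$ and $l$ differ has measure tending to zero. For all but finitely many $s<t$, the current states eventually agree and $s\notin E$. For these $s$, Assumption 1 and boundedness give $\mathrm E|\alpha_e(s,l_n)-\alpha_e(s,l)|\to0$. Integrate over $s$. The interval between $t_n$ and $t$ contributes $O(|t_n-t|)$. ∎

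**Proof of Theorem 1.**

*Step 1: the law of $O$ determines $p$ at every regular point.* Fix the sequence of states and the terminal type, and let the event times converge to those of a regular $o$. Each intensity factor in $w$ converges in probability by Assumption 1. The exponential factor converges by Lemma 1. All factors are bounded, so $p$ is continuous at $o$. For a fixed sequence of states and terminal type, the regular points form an open set of full Lebesgue measure. A density that is continuous on an open set is determined there by its law.

*Step 2: proof of (3).* For small $\varepsilon$, the point $o^\varepsilon$ is regular. Let $l^\varepsilon$ be its path. The factors of $w(o^\varepsilon)$ at the original event times converge in probability to the corresponding factors of $w(o)$, by Assumption 1. The exponential factor converges by Lemma 1.

There are two further factors for each $j$. With $x=l(s_j)$, they are

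$$\alpha_{y_j}(s_j,l^\varepsilon,x)\quad\text{and}\quad\alpha_x(s_j+\varepsilon,l^\varepsilon,y_j).$$

By Assumption 1, their product converges in probability to $Z^{y_j}_{s_j}(l)$. Bounded convergence gives (3).

*Step 3: from moments to laws.* For regular $o=(t,e,l)$, define a finite measure on $\mathsf H$ by

$$K_o(B)=\mathrm E\big[w(o)\,I\{\overline Z_t(l)\in B\}\big].$$

For $\phi_1,\ldots,\phi_m\in\mathsf H$, Fubini's theorem gives

$$\int\prod_{j}\langle\phi_j,z\rangle\,K_o(dz)=\sum_{y_1,\ldots,y_m}\int_{(0,t)^m}\prod_j\phi_j^{y_j}(s_j)\ \mathrm E\Big[w(o)\prod_jZ^{y_j}_{s_j}(l)\Big]\,ds_1\cdots ds_m.$$

For almost every $(s_1,\ldots,s_m)$, the times are distinct and avoid $E$ and the jumps of $l$. Terms with some $y_j=l(s_j)$ vanish. By Steps 1 and 2, the right side is therefore determined by the law of $O$.

The measure $K_o$ has bounded support, so these moments determine all its finite-dimensional projections. Since $\mathsf H$ is separable, they determine $K_o$. Finally, the joint law of $(O,\overline Z_T)$ is obtained by integrating $K_o$ over $o$ against the reference measure, and almost every $o$ is regular. ∎

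**Lemma 2.** *Suppose the condition in Assumption 2 holds for an event type $e$. Then $h_e(s,\overline L_s,\overline Z_s)=\alpha_e(s,\overline L_s)$ for almost every $s<T$, almost surely, whichever version of $h_e$ is used.*

*Proof.* Let $\varphi(t,l,z)$ be the conditional expectation of $\alpha_e(t,l)$ given $(t,l,\overline Z_t(l))$, under the finite measure $\mu=dt\,\Lambda_t(dl)\Pr(d\omega)$. Testing against a countable generating family of sets shows that, for almost every $(t,l)$, $\varphi(t,l,\cdot)$ is a version of $\mathrm E[\alpha_e(t,l)\mid\overline Z_t(l)]$. By hypothesis, $\alpha_e=\varphi$ therefore holds $\mu$-almost everywhere.

The expected time at risk spent at $(t,l,\omega)$ is the measure $G_t(l)\,\mu$. Hence $\alpha_e(s,\overline L_s)=\varphi(s,\overline L_s,\overline Z_s)$ for almost every $s<T$, almost surely.

Given $\omega$, the process $(\overline L_s,\overline Z_s)$ is predictable and $\alpha_e$ is the intensity of events of type $e$. Thus

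$$\int f\,dN_e=\mathrm E\int_0^Tf\,\alpha_e\,ds=\int f\varphi\,dM.$$

So $h_e=\varphi$ holds $M$-almost everywhere. By the definition of $M$, the process spends no time at risk in an $M$-null set, almost surely. ∎

**Proof of Theorem 2.** Apply (1) to the model in which $\mathcal V$ is eliminated. Given $\omega$, its density at $o=(t',Y,l)$ is zero if $l$ jumps into $\mathcal V$. Otherwise it is

$$w(o)\exp\Big\{\int_0^{t'}\sum_{e\in\mathcal V}\alpha_e(s,l)\,ds\Big\}.$$

Integrate over $\omega$, $l$ and $t'\le t$, and use Lemma 2 to replace $\alpha_e$ by $h_e$. This gives (4).

For $s\le T$, the path $\overline Z_s$ is a truncation of $\overline Z_T$. Hence $M$, $N_e$ and the expectation in (4) depend only on the law of $(O,\overline Z_T)$. Theorem 1 completes the proof. ∎

**Proof of Theorem 3.** In arm $a$, define $M^a$, $N^a_e$ and $h^a_e$ using $\overline Z^*$ in place of $\overline Z$. They are identified, because $\overline Z^*$ is a known function of $(\overline L,\overline Z)$. The proof of Lemma 2 shows that $h_e^a=\alpha_e^a$ almost everywhere under $G^a\mu$.

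By condition 1, $G^0$ and $G^1$ are positive on the same set. By condition 2, $M^0$ and $M^1$ are the images of $G^0\mu$ and $G^1\mu$ under the same map. The two measures therefore have the same null sets. It follows that, in *either* arm, both $\alpha_e^0$ and $\alpha_e^1$ equal the identified functions $h^0_e$ and $h^1_e$ of $(s,\overline L_s,\overline Z^*_s)$ at almost all times at risk. This proves the claim about hazards.

The equalities also hold at the jump times of $L$ almost surely. Indeed, the expected counting measure of these jumps is absolutely continuous with respect to $G^a\mu$.

Let $\tilde h_e$ equal $h_e^0$ or $h_e^1$, as prescribed by the component that governs the event or transition, and set $\tilde h_C=0$. Taking the ratio of the densities (1), the separable risk by time $t$ is

$$\mathrm E\Big[I(T\le t,J=Y)\prod_{i}\frac{\tilde h_{x_i}(t_i)}{h^{a_Y}_{x_i}(t_i)}\,\exp\Big\{\int_0^T\sum_e\big(h^{a_Y}_e-\tilde h_e\big)(s)\,ds\Big\}\ \Big|\ A=a_Y\Big].$$

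Here the product runs over the jumps of $L$, and each function at time $s$ is evaluated at $(s,\overline L_s,\overline Z^*_s)$. This expectation is identified by Theorem 1. ∎

## Appendix B. Genericity proofs

We use two standard facts (Kechris, 1995, Theorems 15.1 and 21.10). An injective Borel map between standard Borel spaces has a Borel image and a Borel inverse. A projection of a Borel set is measurable for the completion of every $\sigma$-finite Borel measure.

**Lemma 3.** *Let $\Omega\subset\mathbb R^q\times\mathcal U\times\mathcal U$ be open. Let $\Phi:\Omega\to\mathbb R^{2d+1}$ be smooth, with derivative in $\theta\in\mathbb R^q$ surjective everywhere. Then the set of $\theta$ for which $\Phi(\theta,u,u')=0$ has a solution is Lebesgue-null.*

*Proof.* The zero set of $\Phi$ is a manifold of dimension $q+2d-(2d+1)=q-1$. Its projection to $\mathbb R^q$ is therefore null. ∎

**Proof of Theorem 4.** Fix an arm and a pair $(t,l)$ with $t\notin E$. On some interval $I=[t-r,t]$ that avoids $E$, the path $l$, extended to the right as a constant, has a single value $x$. For $s\in I$, the logarithm of the loop rate of the binary component is $f_\theta(s,U_s)$, where

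$$f_\theta(s,u)=\log g_{x'}(s,l,x,u)+\log g_x(s,l,x',u)+2\eta_\theta(s,u).$$

Shrinking $r$ if necessary, $f_\theta$ is smooth on a neighbourhood of $I$ in time. The law of $U=U^l$ does not depend on $\theta$.

Let $\mathcal F$ be the completed $\sigma$-field generated by this loop rate, viewed as an element of $L^2[0,t]$. By Assumption 1, the loop rate at each $s\in I$ is the limit in probability of its averages over $(s-\varepsilon,s)$. So $f_\theta(s,U_s)$ is $\mathcal F$-measurable for each $s\in I$. We show that $U_t$ is $\mathcal F$-measurable for almost every $\theta$.

*Case (a): step functions.* For each integer $n>(2d+1)/r$, put $s_i=t-i/n$ and

$$F^n_\theta(u)=\big(f_\theta(s_1,u),\ldots,f_\theta(s_{2d+1},u)\big).$$

Consider $\Phi=F^n_\theta(u)-F^n_\theta(u')$ on the set $\{u\ne u'\}$. Perturb $\eta_\theta$ in the direction $(s,v)\mapsto R(s)\langle u-u',v\rangle$, where $R$ is a polynomial of degree at most $2d$. The derivative of $\Phi$ in this direction is $2|u-u'|^2\,(R(s_i))_i$. By interpolation, this can be any vector.

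By Lemma 3, for almost every $\theta$, all the maps $F^n_\theta$ are injective. Almost surely, $U_{s_i}=U_t$ for every $i$ once $n$ is large. Applying a Borel inverse of $F^n_\theta$ to the vector $(f_\theta(s_i,U_{s_i}))_i$ therefore gives $\mathcal F$-measurable variables that eventually equal $U_t$.

*Case (b): diffusions.* With gradients taken in $u$, define

$$f_1=f_\theta,\qquad X=\Sigma\nabla f_1,\qquad f_{k+1}=X\cdot\nabla f_k.$$

By Itô's formula, on $I$,

$$d\big\langle f_1(\cdot,U),f_k(\cdot,U)\big\rangle_s=f_{k+1}(s,U_s)\,ds.$$

A quadratic covariation is a limit in probability of sums of products of increments, and the integrand on the right is continuous. By induction, $f_k(s,U_s)$ is $\mathcal F$-measurable for every $k$ and every $s\in I$. In particular, so is $F_\theta(U_t)$, where

$$F_\theta(u)=\big(f_1(t,u),\ldots,f_{2d+1}(t,u)\big).$$

We have $f_2=\nabla f_1^{\top}\Sigma\nabla f_1$. For $k\ge2$, induction gives

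$$f_{k+1}=2\,D^kf_1[X,\ldots,X]+(\text{terms involving derivatives of }f_1\text{ of order below }k).$$

Hence $F_\theta(u)$ depends on $f_1$ only through its derivatives at $u$ of orders $0,\ldots,2d$, and the dependence is triangular. The diagonal blocks of its derivative with respect to these quantities are $1$, $2X$, and $2X^{\otimes k}$ for $2\le k\le 2d$. All are nonzero when $\nabla f_1(t,u)\ne0$. The derivative is then surjective.

Next, for $u\ne u'$, there is a polynomial of degree at most $4d+1$ with prescribed derivatives of orders up to $2d$ at $u$, and with all such derivatives zero at $u'$. To construct it, take an affine function $\lambda$ with $\lambda(u')=0$ and $\lambda(u)=1$. Let $Q$ be a polynomial with the prescribed derivatives. Multiply $\lambda^{2d+1}$ by the Taylor polynomial of degree $2d$ of $Q/\lambda^{2d+1}$ at $u$.

It follows that $\Phi=F_\theta(u)-F_\theta(u')$ has surjective derivative in $\theta$ on the open set $\{u\ne u',\ \nabla f_\theta(t,u)\ne0\}$. By Lemma 3, for almost every $\theta$, the map $F_\theta$ is injective on $\{u:\nabla f_\theta(t,u)\ne0\}$.

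For each fixed $u$, the condition $\nabla f_\theta(t,u)=0$ defines a proper affine subspace of values of $\theta$. By Fubini's theorem, for almost every $\theta$ we have $\nabla f_\theta(t,U_t)\ne0$ almost surely. For such $\theta$, applying a Borel inverse to $F_\theta(U_t)$ recovers $U_t$.

*Conclusion.* The set of $(\theta,t,l)$ at which one of the injectivity statements fails is a countable union of projections of Borel sets. The set at which $\Pr\{\nabla f_\theta(t,U_t)=0\}>0$ is Borel. We have shown that their sections in $\theta$ are null for each $(t,l)$ with $t\notin E$. By Fubini's theorem, for almost every $\theta$, their sections in $(t,l)$ are null. Take the union of the exceptional sets of $\theta$ over the two arms. ∎

**Proof of the Corollary.** Every intensity is a function of $(t,l,U^l_t)$, so Theorem 4 gives Assumption 2 for every event type.

If treatment affects neither the state nor the flip rates, retain the loop rate of the binary component at all times. Conditions 2 and 3 of Theorem 3 follow at once.

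With a time-fixed state and a run-in period $[0,t_0]$, retain the loop rates up to $t_0$. Condition 2 holds by design, and Theorem 4 gives condition 3 for $t\le t_0$. For $t>t_0$, choose $s<t_0$ such that $U$ is a function of $\overline Z_s(l)$ for $\Lambda_s$-almost every $l$. The restriction to $[0,s)$ of $\Lambda_t$-almost every path has this property. Condition 3 follows. ∎

## Appendix C. Estimation proofs

**Proof of Theorem 5.** Put

$$\rho(\mathfrak m,\mathfrak m')=\sum_{j\ge1}2^{-j}\|P_{\mathfrak m,j}-P_{\mathfrak m',j}\|_1.$$

This is a continuous pseudometric on $\mathcal C$. The $\sigma$-fields generated by the $O_j$ increase and together generate that of $O$. So $\rho=0$ implies equal laws of $O$, and hence equal risks by Theorem 2. By compactness, for each $\varepsilon>0$ there is $\kappa>0$ such that $\rho<\kappa$ implies $|\psi(\mathfrak m)-\psi(\mathfrak m')|<\varepsilon$.

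If two models have the same law of $O_j$, they have the same law on every coarser grid. Then $\rho\le2^{1-j}$, which proves (a).

For (b), let $R_n$ be the value of (5) at the true model $\mathfrak m$. The triangle inequality gives

$$\rho(\hat{\mathfrak m},\mathfrak m)\le2R_n+2^{1-j_n}.$$

If $O_j$ takes $k_j$ values, then

$$\mathrm E R_n\le\sum_j2^{-j}\min\{2,(k_j/n)^{1/2}\}.$$

This bound tends to zero and does not depend on $\mathfrak m$. Markov's inequality finishes the proof. ∎

*The nonparametric class of Section 6.* Give the law of $(L_0,U)$ the weak topology and the functions $g_e$ the uniform topology. The class is then compact, and Assumption 1 holds by continuity. Assumption 2 holds because the injective map $u\mapsto\overline Z_s(l)$ has a Borel inverse.

For each $o$, $w(o)$ is bounded and jointly continuous in $(L_0,U,g)$. Hence $p(o)$ is continuous in the model. Scheffé's lemma gives continuity of the law of $O$ in total variation. The same argument, applied after eliminating $\mathcal V$, gives continuity of $\psi$.

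**Proof of Theorem 6.** We use moment matching, as in Wu and Yang (2016). Fix an integer $m\geq1$ and put $\varepsilon=1/(2m)$. Let $U=B/m$, where $B$ is binomial with parameters $(m,1/2)$. Then $B$ is even or odd with equal probability. Consider two models in $\mathcal C_0$ with this law of $U$.

- In the first, $\alpha_Y=\alpha_D=1+\varepsilon(-1)^B$, interpolated linearly between the support points of $U$.
- In the second, $\alpha_Y=\alpha_D=1-\varepsilon\tanh(2\varepsilon t)$.

In both, $\Pr(T>t)=e^{-2t}\cosh(2\varepsilon t)$ for $t<1$, and the two causes are equally likely at every time. So $(T,J)$ has the same law in both models.

Given $(T,J)$ with $T=t$, the flips form a mixed Poisson process on $[0,t)$. In each model, the mixing law is a convex combination of the laws of $1+U$ given $B$ even and given $B$ odd. Given their number, the flip times are uniform.

Let $\pi(v)$ be the vector of Poisson probabilities with mean $vt$. The even and odd mixtures of count distributions differ by

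$$2^{1-m}\sum_{b=0}^m(-1)^b\binom mb\,\pi(1+b/m).$$

Up to sign, the sum is an $m$th finite difference with step $1/m$. Since $\pi'(v)_k=t\{\pi(v)_{k-1}-\pi(v)_k\}$, we have $\|\pi^{(m)}\|_1\le(2t)^m$. The displayed vector thus has $\ell^1$ norm at most $2(t/m)^m$. The two laws of $O$ are therefore within $m^{-m}$ in total variation.

The risks under elimination of $D$ are $1-e^{-1}\cosh\varepsilon$ and $1-e^{-1}(\cosh2\varepsilon)^{1/2}$. They differ by

$$\frac{e^{-1}\sinh^2\varepsilon}{(\cosh2\varepsilon)^{1/2}+\cosh\varepsilon}\ \ge\ \frac{\varepsilon^2}{7}=\frac1{28m^2}.$$

Take the smallest $m$ with $m^m\ge2n$, so that $m\sim\log n/\log\log n$. The laws of the two samples are then within $1/2$ in total variation. Under at least one of the two models, any estimator therefore has error at least $1/(56m^2)$ with probability at least $1/4$. ∎
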